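\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Nonclassical dynamical $R$-matrices of orthogonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Divided difference operators on function fields are used to construct a new family of solutions of the dynamical Yang-Baxter equation, in face form, for $\so(2n+1)$ and any $q$ which is not a root of unity. The solutions come from semisimple module categories over the quantum group. They have $2n$ dynamical variables, twice the rank, and the vector representation has valency $4n^2+2n+1$. They are not induced from any proper Levi subalgebra. At $q=1$ they have unitary limits of Jordanian type.
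\end{abstract}
\maketitle

\section*{Introduction}

Let $\mathfrak{g}$ be a complex simple Lie algebra and let $q$ be a nonzero complex number which is not a root of unity. A semisimple module category over the representations of $U_q(\mathfrak{g})$ assigns to each representation $V$ a graph, whose vertices are called heights, and a solution of the dynamical Yang-Baxter equation (DYBE) on the paths of that graph. When there is one height this is an ordinary $R$-matrix. The basic example is the exchange construction of Etingof and Varchenko \cite{EV2}, which for the classical algebras gives degenerate forms of the face models of Jimbo, Miwa and Okado \cite{JMO}. Others are obtained from Belavin-Drinfeld triples \cite{ESS}. In all of these each height has valency $\dim V$, and the number of dynamical variables is at most the rank of $\mathfrak{g}$. Classification results such as those of \cite{EV,Ho} take the classical multiplicities as a hypothesis.

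In rank one this hypothesis is a severe restriction. Gurevich \cite{Gu} found $R$-matrices for $\mathfrak{sl}(2)$ in every dimension greater than one, and Etingof and Ostrik \cite{EO} showed that a wide class of graphs occurs. Such examples can be passed up to higher rank by restricting representations to a Levi subalgebra. This raises the question whether, for generic $q$, nonclassical valencies always arise by induction from a Levi subalgebra. We show that they do not, for $\mathfrak{g}=\so(2n+1)$ and every $n$. We know of no earlier example for these algebras with $n\ge2$.

Our starting point is the work of Endelman and Hodges \cite{EH}. From the divided difference $(I-P)/(z_1-z_2)$ on a function field they obtained the generalized Jordanian $R$-matrices of all ranks at once. They identified these as boundary solutions and linked them to the DYBE by a vertex-IRF transformation. Outside type $A$ the standard dynamical solutions admit no such transformation, even classically \cite{BDF}. The function field method nevertheless has an orthogonal counterpart, provided that one starts from the spin module and lets two variables move at a time.

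Section 1 introduces two operators $e^+$ and $e^-$ on function fields, whose definition does not involve $n$. We prove that they satisfy the Serre relations of the nonstandard quantum algebra $U'_{-q}(\so(m))$, and we find their spectra. The main step is a vanishing criterion, which reduces these relations to a few identities in at most six vector variables. It uses congruences along walls in the manner of \cite{GKM} and a degree count modelled on Soergel's support filtrations \cite{So}. Divided differences have been used to realize quantum group intertwiners in Elias's quantum Satake equivalence for type $A$ \cite{El,ET}; see also \cite{CK}.

In Section 2 we evaluate the operators along the paths of a graph in $\Z^{2n}$. The relevance of $U'_{-q}(\so(m))$ to the spin module is a theorem of Wenzl \cite{W}, developed further by Bodish, Elias and Rose \cite{BER,BER2}. Together with the classification of Iorgov and Klimyk \cite{IK} it gives our main result, Theorem \ref{main}: the graph carries a module category over $U_q(\so(2n+1))$. We then pass to the boundary at $q=1$.

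In Section 3 we show that at an even height the valencies of the exterior powers of the vector representation have the generating function
$$
P(t)=\sum_{m=0}^n\binom nm^2(4t)^{n-m}(1+t)^{2m+1},
$$
where the exchange construction has $(1+t)^{2n+1}$. This is a transform of the Legendre polynomial. Its zeros are simple, and we deduce that the module category is not induced from a proper Levi subalgebra. We do not construct a vertex-IRF transformation, and it remains open whether there are constant $R$-matrices of orthogonal type with these dimensions.

\section{Construction of the operators}

\subsection{Two operators on function fields}\label{ops}

Fix $v\in\C^*$ with $v^2\ne-1$ and put
$$
q=v^2,\qquad \delta=v+v^{-1},\qquad \beta=q+q^{-1}=\delta^2-2 .
$$
Choose $c_0,c_1\in\C$ with $c_0c_1=4-\delta^2$. Let $\alpha_0,\alpha_1$ be the coordinates on $\C^2$, let $r_0=(2,c_0)$ and $r_1=(c_1,2)$, and define
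$$
s_ix=x-\alpha_i(x)r_i,\qquad
\br xy=\delta^{-1}\bigl(\alpha_0(x)\alpha_1(y)-\alpha_1(x)\alpha_0(y)\bigr).
$$
The $s_i$ are reflections, and $\br x{s_iy}=-\br{s_ix}y$ is symmetric in $x$ and $y$. Write $\alpha_i(x)=\br x{p_i}$, so that $s_ip_i=p_i$. Then
\begin{equation}\label{consts}
\br{p_0}{p_1}=\br{r_0}{r_1}=\delta,\qquad \tr(s_0s_1)=-\beta .
\end{equation}

A \emph{configuration} is a pair $(I,J)$ of finite sets of vectors in $\C^2$, for the moment independent variables. For $x\in I$ and $y\in J$, let $T_x$, $T_y$ and $P_{xy}$ be the operators on functions of configurations which respectively replace $x$ by $s_0x$, replace $y$ by $s_1y$, and interchange $x$ and $y$.

\begin{defn}
Set
\begin{align*}
e^+&=\sum_{x\in I,\,y\in J}\br xy
\prod_{z\in I\setminus x}\frac{\br yz}{\br xz}
\prod_{z\in J\setminus y}\frac{\br xz}{\br yz}\cdot
\frac{1}{\alpha_0(x)\alpha_1(y)}\,(1-T_x)(1-T_y),\\
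e^-&=\sum_{x\in I,\,y\in J}\alpha_0(x)\alpha_1(y)
\prod_{z\in I\setminus x}\frac{\br x{s_0z}}{\br xz}
\prod_{z\in J\setminus y}\frac{\br y{s_1z}}{\br yz}\cdot
\frac1{\br xy}\,(1-P_{xy}).
\end{align*}
The operator $e^+$ is used only when $|I|=|J|$.
\end{defn}

Each operator relates the values of a function on a finite orbit. For $e^+$ the orbit consists of the $4^{|I|}$ configurations obtained by reflecting vectors. For $e^-$ it consists of all divisions of $I\cup J$ into sets of sizes $|I|$ and $|J|$. We regard $e^\pm$ as matrices on these orbits, with the convention $(ef)(\sigma)=\sum_{\sigma'}e(\sigma,\sigma')f(\sigma')$. The entries have degree zero in each vector.

Call the following subsets of a configuration \emph{null}. For $e^+$, a null set is a pair of proportional vectors $x\in I$, $y\in J$. For $e^-$, it is a single vector $x\in I$ with $\alpha_0(x)=0$, or a pair $x,x'\in I$ with $\br x{s_0x'}=0$, or the same in $J$ with $\alpha_1$ and $s_1$. The formulas show at once:
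\begin{itemize}
\item[(N)] If a configuration is specialized so as to contain a null set, then the terms which select a member of that set vanish, and the other coefficients are those of the configuration with the null set removed.
\end{itemize}

We now let the two operators act on a common space. A \emph{sector} is a pair $(X,Y)$ of finite sets of independent vector variables. A \emph{state} is a map $\sigma:X\cup Y\to\{1,2,3\}$ whose fibres $X_i\subseteq X$ and $Y_i\subseteq Y$ satisfy $|X_1|+|X_2|=|Y_1|+|Y_2|$. Define matrices $e_1,e_2$, indexed by the states, by letting
\begin{align*}
e_1&\text{ act as $e^+$ on }(X_2\cup s_0X_1,\;Y_2\cup s_1Y_1),&&\text{with $X_3,Y_3$ fixed},\\
e_2&\text{ act as $e^-$ on }(X_2\cup Y_3,\;Y_2\cup X_3),&&\text{with $X_1,Y_1$ fixed}.
\end{align*}
Thus $e_1$ moves variables between the values 1 and 2, and $e_2$ moves them between 2 and 3. Each moves at most two variables.

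\begin{thm}\label{serre}
In every sector the matrices $B_i=1-\delta e_i$ satisfy
\begin{equation}\label{rel}
B_i^2B_j+\beta B_iB_jB_i+B_jB_i^2=\delta^2B_j\qquad(|i-j|=1).
\end{equation}
\end{thm}

Expanding, we find that \eqref{rel} is equivalent to the vanishing of
$$
D_i=e_i^2e_j+\beta e_ie_je_i+e_je_i^2-\delta(e_ie_j+e_je_i)-\delta e_i^2+2e_i .
$$
The proof takes the next two subsections. By continuity we may assume there that $\beta\ne\pm2$, so that $s_0s_1$ is not a scalar.

\subsection{A vanishing criterion}

Attach to each state one edge for every variable and one for every pair of variables. An edge is labelled by an irreducible polynomial, its \emph{wall}. It either leads to another state or is \emph{loose}. The edges are given by the following table, in which $x,x'\in X$ and $y\in Y$, and by the table obtained from it by interchanging $X$ with $Y$ and the subscript $0$ with $1$.
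$$
\begin{array}{c|c|c|c}
\text{variables}&\text{values}&\text{wall}&\text{values at the other end}\\ \hline
x&1\text{ or }2&\alpha_0(x)&2\text{ or }1\\
x,x'&(i,j),\ i\ne j&\br x{x'}&(j,i)\\
x,x'&(1,1)\text{ or }(2,2)&\br x{s_0x'}&(2,2)\text{ or }(1,1)\\
x,y&(2,2)\text{ or }(3,3)&\br xy&(3,3)\text{ or }(2,2)\\ \hline
x&3&\alpha_1(x)&\text{loose}\\
x,x'&(3,3)&\br x{s_1x'}&\text{loose}\\
x,y&(1,1)&\br{s_0x}{s_1y}&\text{loose}\\
x,y&(1,2),\ (1,3)\text{ or }(2,3)&\br{s_0x}y&\text{loose}
\end{array}
$$
The walls at a state are distinct, and their product has degree $(|X|+|Y|)^2$. All poles of $e_1$ and $e_2$ are simple and lie on walls from the upper half of the table.

Let $H$ be an irreducible polynomial. A vector $f$ of rational functions, indexed by the states, is \emph{regular along $H$} if its entries have no pole on $H$, and $f(\sigma)=f(\sigma')$ on $H$ whenever $\sigma$ and $\sigma'$ are joined by an edge with wall $H$. A sector $(X',Y')$ is \emph{smaller} than $(X,Y)$ if $|X'|\le|X|$, $|Y'|\le|Y|$ and one inequality is strict.

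\begin{lem}\label{walls}
\begin{enumerate}
\item The matrices $e_1,e_2$ preserve regularity along any $H$.
\item Let $H$ be the wall of a loose edge and $\Sigma_H$ the set of states which carry it. On $H$, the rows of $e_1,e_2$ indexed by $\Sigma_H$ are supported on $\Sigma_H$ and form the matrices $e_1,e_2$ of a smaller sector.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f$ be regular along $H$. There are two kinds of denominator. The first is a factor $\alpha_0(x)$ or $\alpha_1(y)$ in $e^+$, or $\br xy$ in $e^-$. It divides differences of values of $f$ across edges with that very wall, so it produces no pole. The second is the bracket $\br z{z'}$ of two members of $I$, or of $J$. It occurs only in the terms which select $z$ or $z'$. The states reached by moving $z$ and by moving $z'$ are joined by an edge with wall $\br z{z'}$, so the residues of these terms cancel in pairs. Hence $e_if$ has no pole on $H$.

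Now let $\sigma,\sigma'$ be joined by an edge with wall $H$. Compare on $H$ the configurations which $e_i$ attaches to them. For $e_2$ in the first and third lines of the table, and for $e_1$ in the fourth, they differ by a null set. In the remaining cases they coincide up to rescaling of vectors. In no case does a denominator of the second kind vanish on $H$. Using (N), we can therefore match the terms of $(e_if)(\sigma)$ and $(e_if)(\sigma')$ which survive on $H$. If $H$ is a denominator of a matched term, then the divided difference in that term is the same at $\sigma$ and $\sigma'$, and the remaining factors agree on $H$. Otherwise the coefficients agree on $H$, and the states reached are equal or are again joined by an edge with wall $H$. So $(e_if)(\sigma)=(e_if)(\sigma')$ on $H$.

(2) In the fifth, sixth and seventh lines, the variables concerned form a null set for one operator and are not seen by the other. By (N) we obtain the sector with these variables deleted. In the last line $y$ is proportional to $s_0x$. Delete $y$ from $Y$ and replace $x$ in $X$ by $\tilde x=s_0x$. Let the values $(2,3)$, $(1,3)$, $(1,2)$ of $(x,y)$ correspond to the values $1,2,3$ of $\tilde x$. This is a bijection from $\Sigma_H$ to the states of the new sector. Corresponding configurations coincide, except for a null pair for $e_2$ at $(2,3)$ and a null pair for $e_1$ at $(1,2)$. Again (N) applies.
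\end{proof}

Order the states totally in such a way that a state with more 2's is lower. Let $\omega(\sigma)$ be the product of the walls of the edges leading from $\sigma$ to lower states. When $|X|=|Y|$, denote by $\tau$ the state with all values equal to 2.

\begin{prop}\label{crit}
Let $D$ be a noncommutative polynomial in $e_1,e_2$ which is nonzero in the sector $(X,Y)$ and zero in all smaller sectors. Let $\sigma'$ be the highest state whose column in $D$ is nonzero, and put $f=\omega(\sigma')D(\cdot,\sigma')$. Then:
\begin{enumerate}
\item $f$ is regular along every $H$, and each $f(\sigma)$ is a polynomial divisible by the walls of the loose edges at $\sigma$;
\item $|X|=|Y|$, the state $\sigma'$ omits the value 2, and $\deg\omega(\sigma')=2|X|^2$;
\item $D(\tau,\sigma')\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $1_\sigma$ for the standard basis vectors. If an edge with wall $H$ leads from $\sigma'$ up to $\sigma''$, then $\omega(\sigma')(1_{\sigma'}+1_{\sigma''})$ is regular along $H$. Otherwise $\omega(\sigma')1_{\sigma'}$ is regular along $H$. In either case $D$ maps this vector to $f$. Thus (1) follows from Lemma \ref{walls}.

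Let $\sigma$ be the highest state with $f(\sigma)\ne0$. The polynomial $f(\sigma)$ has degree $\deg\omega(\sigma')$ and is divisible by the walls of all loose and all upward edges at $\sigma$. Hence
\begin{equation}\label{lower}
\deg\omega(\sigma)+\deg\omega(\sigma')\ge(|X|+|Y|)^2 .
\end{equation}
On the other hand, a downward edge at any state either interchanges two different values, or changes $1$ to $2$, or changes $(1,1)$ or $(3,3)$ to $(2,2)$. The edges of these types within $X$ have total degree $|X|^2-|X_2|^2-|X_3|^2$, and similarly for $Y$. Those between $X$ and $Y$ have total degree $2|X_3||Y_3|$. Since $|X_3|-|Y_3|=|X|-|Y|$, we get
\begin{equation}\label{upper}
\deg\omega\le2|X||Y|-|X_2|^2-|Y_2|^2 .
\end{equation}
Comparing \eqref{lower} and \eqref{upper} proves (2). It also shows that $\sigma$ omits the value 2, that it has no upward edges, and that $f(\sigma)$ is a nonzero constant times the product of its loose walls.

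Choose a bijection between the fibres $X_3$ and $Y_3$ of $\sigma$. Specialize all variables of $X_1$ to $p_0$, all variables of $Y_1$ to $p_1$, and each matched pair to a common generic vector. There is a chain of edges from $\sigma$ to $\tau$ whose walls all vanish at this point, so $f(\tau)=f(\sigma)$ there. No loose wall of $\sigma$ vanishes there, because $\br{p_0}{p_1}\ne0$. This proves (3).
\end{proof}

For a configuration $(I,J)$ put
$$
N^+=\prod_{x\in I,\,y\in J}\br xy,\qquad
N^-=\prod_{x\in I}\alpha_0(x)\prod_{\{x,x'\}\subseteq I}\br x{s_0x'}
\prod_{y\in J}\alpha_1(y)\prod_{\{y,y'\}\subseteq J}\br y{s_1y'} .
$$
If $|I|=|J|=n$, both have degree $n$ in each vector.

\begin{cor}\label{rankone}
Fix a sign, and let $\varphi$ be a polynomial such that $\varphi(e^\pm)=0$ whenever $|I|=|J|<n$. Then $\varphi(e^\pm)=0$ whenever $\min(|I|,|J|)<n$, and for $|I|=|J|=n$ there is a constant $\gamma$ such that
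$$
\varphi(e^\pm)(\sigma,\sigma')=\gamma\,N^\pm(\sigma)/N^\mp(\sigma').
$$
\end{cor}

\begin{proof}
In any sector the states without 1's form a single orbit for $e_2$, with $(|I|,|J|)=(|Y|,|X|)$. The other orbits have smaller sizes. So the first assertion, which is vacuous for $e^+$, follows from Proposition \ref{crit}(2) applied to a minimal counterexample.

Now take $|X|=|Y|=n$ and suppose that $D=\varphi(e_1)$ is nonzero. It is supported on the states without 3's. Hence the state $\sigma'$ of Proposition \ref{crit} has all values 1, and $\omega(\sigma')=\pm N^-(\sigma')$. If $\sigma$ has no 3's, every factor of $N^+(\sigma)$ is the wall of an edge which is loose or leaves the support. By degrees, $f(\sigma)$ is a constant multiple of $N^+(\sigma)$. The edges in the first line of the table show that the constant is independent of $\sigma$. This gives one column. The others follow because any configuration in the orbit can be taken as the set of independent variables.

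The argument for $D=\varphi(e_2)$ is the same. Here $\sigma'$ has all values 3, $\omega(\sigma')=\pm N^+(\sigma')$, and $N^-(\sigma)$ divides $f(\sigma)$. The constants are compared along the edges in the second and fourth lines.
\end{proof}

\subsection{Proof of Theorem \ref{serre}}

By Proposition \ref{crit} it suffices to prove that $D_i(\tau,\sigma)=0$ when $|X|=|Y|=n$ and $\sigma$ omits the value 2. Since $D_i$ moves at most six variables, we need only consider $n\le3$. The case $n=0$ is trivial.

\smallskip
\emph{The case $n=1$.} For one pair of vectors we have $e^\pm(\sigma,\sigma')=N^\pm(\sigma)/N^\mp(\sigma')$. These matrices have rank one, and trace $\delta$ by \eqref{consts}. So $e_i^2=\delta e_i$. The supports of $e_1$ and $e_2$ meet only in $\tau$, and $e_1(\tau,\tau)e_2(\tau,\tau)=1$. So $e_ie_je_i=e_i$, and $D_i=0$.

\smallskip
\emph{The case $n=2$.} Let $X=\{x_1,x_2\}$ and $Y=\{y_1,y_2\}$. Write $[ij]$ for the state in which $x_1,y_1$ have value $i$ and $x_2,y_2$ have value $j$. For $a\in\{1,2\}$ let $a'=3-a$. Put $w(x,y)=\alpha_0(x)\alpha_1(y)/\br xy$ and
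$$
w_{ab}=w(x_a,y_b),\quad \Delta_{ab}=\br{x_a}{x_{a'}}\br{y_b}{y_{b'}},\quad
t_{ab}=\frac{\br{y_{b'}}{s_0x_a}\br{x_{a'}}{s_1y_b}}{\Delta_{ab}} .
$$
Write $\Delta=\Delta_{11}$, and let $N^\pm$ refer to the configuration $(X,Y)$. The expression $\Delta\sum t_{ab}$ is multilinear and alternating in the $x_a$ and in the $y_b$, so $\sum t_{ab}$ is a constant. Setting $y_a=s_0x_a$ gives
\begin{equation}\label{sumt}
\sum_{a,b}t_{ab}=\tr(s_1s_0)=-\beta .
\end{equation}
The route which moves $x_a,y_b$ first contributes $-t_{ab}N^+/N^-$ to $e_1^2(\tau,[11])$ and $-t_{a'b'}N^-/N^+$ to $e_2^2(\tau,[33])$. By \eqref{sumt} and Corollary \ref{rankone}, for two pairs of vectors we therefore have
\begin{equation}\label{square}
\bigl((e^\pm)^2-\delta e^\pm\bigr)(\sigma,\sigma')=\beta N^\pm(\sigma)/N^\mp(\sigma').
\end{equation}
The entries $D_1(\tau,[33])$ and $D_2(\tau,[11])$ are trivially zero. Four entries remain.

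(a) In a route from $\tau$ to $[11]$ the single factor $e_2$ of $D_1$ acts diagonally. So
$$
D_1(\tau,[11])=\beta\frac{N^+}{N^-}\Bigl(e_2(\tau,\tau)-\sum t_{a'b'}w_{ab}-\delta\Bigr).
$$
By the Pl\"ucker relation,
$$
e_2(\tau,\tau)-\sum t_{a'b'}w_{ab}
=\sum\frac{\alpha_0(x_a)\alpha_1(y_b)\br{s_0x_{a'}}{s_1y_{b'}}}{\Delta_{ab}}
=\br{s_0p_0}{s_1p_1}=\delta .
$$
Here we used the expansion $z=\sum_a\br{x_a}z\,x_{a'}/\br{x_a}{x_{a'}}$ and its analogue for the $y_b$.

(b) In the same way $D_2(\tau,[33])$ is a multiple of $e_1(\tau,\tau)-\sum t_{ab}/w_{ab}-\delta$, and
$$
e_1(\tau,\tau)-\sum\frac{t_{ab}}{w_{ab}}
=\sum\frac{\br{x_a}{y_{b'}}\br{y_b}{x_{a'}}-\br{s_0x_a}{y_{b'}}\br{s_1y_b}{x_{a'}}}{w_{ab}\Delta_{ab}} .
$$
Substitute $s_iz=z-\alpha_i(z)r_i$. The terms containing only $r_0$ cancel on summing over $a$, and those containing only $r_1$ cancel on summing over $b$. What is left is
$$
-\sum\frac{\br{x_a}{y_b}\br{r_0}{y_{b'}}\br{r_1}{x_{a'}}}{\Delta_{ab}}=-\br{r_1}{r_0}=\delta .
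$$

(c) Write $s_0x_2=gx_2-kx_1$ and $s_1y_2=g'y_2-k'y_1$, and let $A=\prod_a\alpha_0(x_a)\alpha_1(y_a)$. By the case $n=1$, the matrix $e_2(e_1^2-\delta e_1)$ has zero entry at $(\tau,[31])$. By \eqref{square}, the entry of $(e_1^2-\delta e_1)e_2$ is $-\beta w_{11}N^+/(A\Delta)$.

Let $\rho$ be a state without 3's. Then $(e_2e_1)(\rho,[31])$ is zero unless $x_1,y_1$ have value 2, in which case it equals
$$
-\frac{w_{11}\br z{z'}}{\alpha_0(x_2)\alpha_1(y_2)} .
$$
Here $z$ is $gx_2$ or $s_0x_2$ according as $x_2$ has value 2 or 1, and $z'$ is $g'y_2$ or $s_1y_2$ likewise. The coefficient of the $(a,b)$ term of $e_1$ at $\tau$ is
$$
-\frac{N^+}{\Delta_{ab}\br{x_{a'}}{y_{b'}}\alpha_0(x_a)\alpha_1(y_b)} .
$$
Summing the four terms gives
$$
(e_1e_2e_1)(\tau,[31])=\frac{w_{11}N^+}{A\Delta}\cdot
\frac{\alpha_0(gx_2-kx_1)\,\alpha_1(g'y_2-k'y_1)}{\alpha_0(x_2)\alpha_1(y_2)}
=\frac{w_{11}N^+}{A\Delta}.
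$$
Hence $D_1(\tau,[31])=0$.

(d) At $(\tau,[31])$ the entry of $e_1(e_2^2-\delta e_2)$ is zero, and that of $(e_2^2-\delta e_2)e_1$ is $\beta gg'w_{11}$ by \eqref{square}. There are two routes for $e_2e_1e_2$, one through $\tau,[21]$ and one through $[32],[31]$. Their sum is
$$
-\frac{gg'w_{11}}{w_{22}}\Bigl((w_{11}-w_{12}-w_{21}+w_{22})\frac{\br{y_2}{x_1}\br{x_2}{y_1}}{\Delta}+w(y_1,x_1)\Bigr).
$$
Identify each vector with its slope $\alpha_1/\alpha_0$, so that $w(x,y)=\delta y/(y-x)$. The first summand in the parentheses is then
$$
\frac{\delta(y_1y_2-x_1x_2)}{(y_1-x_1)(y_2-x_2)}=w_{22}-w(y_1,x_1).
$$
So the sum of the routes is $-gg'w_{11}$, and $D_2(\tau,[31])=0$.

\smallskip
\emph{The case $n=3$.} Only the cubic terms of $D_i$ contribute, and every variable moves exactly once. Let $x,y$ be the pair moved by $e_j$, and keep the notation above for the other four variables. Put
$$
G_{ab}=\br x{s_0x_a}\br y{s_1y_b},\qquad L_{ab}=\br y{x_a}\br x{y_b}.
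$$
Apart from a denominator common to all routes, the pairs $x,y$ and $x_a,y_b$ interact through a single factor. It is $G_{ab}$ if the first of the two to move is moved by $e_2$, and $L_{ab}$ if it is moved by $e_1$. In view of \eqref{sumt}, both $D_1(\tau,\sigma)=0$ and $D_2(\tau,\sigma)=0$ reduce to
\begin{equation}\label{six}
\sum_{a,b}t_{ab}L_{ab}G_{a'b'}=G_{11}G_{22}+L_{11}L_{22}.
\end{equation}
Multiplied by $\Delta$, the left side is a polynomial alternating in the $x_a$ and in the $y_b$. So both sides are polynomials, bilinear in $x_1$ and $y_1$. It is therefore enough to take $x_1\in\{s_0x,y\}$ and $y_1\in\{s_1y,x\}$. In each of the four cases only one product $L_{ab}G_{a'b'}$ is nonzero. For $(x_1,y_1)=(s_0x,s_1y)$ its coefficient is $t_{11}=L_{22}/G_{22}$, and $G_{11}=0$. For $(y,x)$ it is $t_{22}=G_{22}/L_{22}$, and $L_{11}=0$. For $(s_0x,x)$ and $(y,s_1y)$ it is $t_{12}=0$ and $t_{21}=0$ respectively, and $G_{11}=L_{11}=0$. This proves \eqref{six} and completes the proof of Theorem \ref{serre}. \qed

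\subsection{The spectrum}\label{spec}

Let $\cU_m$ be the algebra generated by $B_1,\dots,B_{m-1}$ subject to \eqref{rel} and $B_iB_j=B_jB_i$ for $|i-j|>1$. The $B_i/\delta$ are the usual generators of $U'_{-q}(\so(m))$. Put
$$
b_j=(-1)^j\frac{v^{2j+1}-v^{-2j-1}}{v-v^{-1}}\quad(j\ge0),\qquad
a_r=\frac{(\sqrt{-1}\,v)^r-(\sqrt{-1}\,v)^{-r}}{v-v^{-1}}\quad(r\in\Z).
$$
Suppose that $v$ is not a root of unity. Then the $\pm b_j$ are distinct from each other and from the $a_r$. For $m\ge3$ we use the following results of \cite{IK}; they are summarized in \cite[Section 2]{W}.
\begin{itemize}
\item[(IK1)] Finite dimensional $\cU_m$-modules are completely reducible. Each $B_i$ acts diagonalizably, with eigenvalues among the $a_r$ and the $\pm b_j$.
\item[(IK2)] A finite dimensional simple module is either classical, in which case $B_1$ has only eigenvalues $a_r$, or nonclassical. Up to changes of sign of the generators, there is one nonclassical module for each sequence of integers $k_1\ge\dots\ge k_{\lfloor m/2\rfloor}\ge0$. On it $B_1$ has the eigenvalues $b_0,\dots,b_{k_1}$, up to a common sign. For $m=3$ its dimension is $k_1+1$.
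\end{itemize}

\begin{prop}\label{eig}
Let $B^\pm=1-\delta e^\pm$, with any parameters as in Section \ref{ops}, and let $m=\min(|I|,|J|)$. Then $\prod_{j=0}^m(B^\pm-b_j)=0$. The characteristic polynomial of $B^+$ is $\prod_{j=0}^m(t-b_j)^{\binom{2m+1}{m-j}}$.
\end{prop}

\begin{proof}
These are rational identities, so we may take $v$, $c_0$ and the coordinates of the vectors to be algebraically independent complex numbers. By Theorem \ref{serre}, (IK1) applies to $B^\pm$.

If $\Phi$ is a binary form of degree $k-2$, then $\sum_{i=1}^k\Phi(z_i)/\prod_{j\ne i}\br{z_i}{z_j}=0$ by Lagrange interpolation. Applied to the vectors $J\cup\{p_1\}$, this evaluates the sum over $y$ in the diagonal entry of $e^+$. The entry becomes
$$
\frac{\prod_{z\in I}\alpha_1(z)}{\prod_{z\in J}\alpha_1(z)}
\sum_{x\in I}\frac{\prod_{z\in J}\br xz}{\alpha_0(x)\alpha_1(x)\prod_{z\in I\setminus x}\br xz}.
$$
A second application, to $I\cup\{p_0,p_1\}$, gives
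\begin{equation}\label{diag}
B^+(\sigma,\sigma)=\prod_{x\in I}\frac{\alpha_1(x)}{\alpha_0(x)}\prod_{y\in J}\frac{\alpha_0(y)}{\alpha_1(y)},\qquad\sigma=(I,J).
\end{equation}
The values of $\alpha_1/\alpha_0$ at $x$ and $s_0x$ add up to $c_0$, and those of $\alpha_0/\alpha_1$ at $y$ and $s_1y$ add up to $c_1$. Hence
$$
\tr B^+=(c_0c_1)^m=(-1)^m(v-v^{-1})^{2m}=\sum_{j=0}^m\binom{2m+1}{m-j}b_j .
$$
The $b_j$ are linearly independent over $\Q$ modulo the span of the $a_r$. So $b_j$ has multiplicity at least $\binom{2m+1}{m-j}$. These numbers add up to $4^m$, which is the size of the matrix. This settles the case of $B^+$.

The entries of $\delta^{-1}e^-$ are Laurent polynomials in $v$ over the field generated by the other parameters. So if $b$ is an eigenvalue of $B^-$, the rational function $(1-b)/\delta^2$ has no pole at $v=\sqrt{-1}$. At that point $a_r=0$ and $b_j=1$. Hence $b$ is one of the $b_j$. Finally, realize $B^-$ as a block of $B_2$ in a sector with $(|X|,|Y|)=(|J|,|I|)$. There $B_1$ has its eigenvalues among $b_0,\dots,b_m$, so by (IK2) every simple constituent has dimension at most $m+1$. Applying (IK2) again, with $B_1$ and $B_2$ interchanged, gives $j\le m$.
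\end{proof}

\section{Solutions of the dynamical Yang-Baxter equation}

\subsection{The spin module}

From now on $n\ge1$ is fixed and, except in Section \ref{bdry}, $v$ is not a root of unity. Let $\cC$ be the category of finite dimensional type 1 modules over $U_q(\so(2n+1))$, where $q$ is attached to the long roots and $v$ to the short roots. Let $V$ be the vector representation and $\Lambda^k$ its quantum exterior powers. The spin module $S$ is self-dual and satisfies $S\otimes S=\bigoplus_{k=0}^n\Lambda^k$.

Let $B$ be the endomorphism of $S\otimes S$ which acts on $\Lambda^{n-j}$ by $b_j$. Wenzl \cite{W} proved that its translates define a surjection from $\cU_m$ onto $\cA_m=\End_\cC(S^{\otimes m})$. (His operator $C$ is $B/\delta$.)

\begin{lem}\label{factor}
A finite dimensional $\cU_m$-module on which $\prod_{j=0}^n(B_i-b_j)=0$ for all $i$ is a module over $\cA_m$.
\end{lem}

\begin{proof}
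This is clear for $m\le2$. For $m\ge3$ we may assume by (IK1) that the module is simple. By (IK2) it is nonclassical with $k_1\le n$, and for each sequence $(k_i)$ at most one choice of signs is possible. So there are at most $\binom{n+\lfloor m/2\rfloor}{n}$ such modules. The highest weights in $S^{\otimes m}$ are the dominant weights whose coordinates lie in $m/2+\Z$ and are at most $m/2$. Hence $\cA_m$ has exactly $\binom{n+\lfloor m/2\rfloor}{n}$ simple modules. They all satisfy the hypothesis, so there are no others.
\end{proof}

\subsection{The face model}

Let $\cH$ be the graph whose vertices, the \emph{heights}, are the following elements of $\Z^{2n}$. An \emph{odd} height has all coordinates odd. An \emph{even} height has all coordinates even, and exactly $n$ of them divisible by 4. Two heights are adjacent if every coordinate differs by $\pm1$.

Choose $\xi_1,\dots,\xi_{2n}\in\C^2$ such that $\alpha_i(s\xi_a)\ne0$ and $\br{s\xi_a}{\xi_b}\ne0$ for all $a\ne b$ and all $s$ in the group generated by $s_0,s_1$. These are the dynamical variables. Define $\xi_a(k)$ for odd $k$ by
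$$
\xi_a(1)=\xi_a,\qquad\xi_a(k+1)=s_i\,\xi_a(k-1)\quad\text{for }k\equiv2i\pmod4 .
$$
Given an edge of $\cH$ with odd end $\mu$, attach to the $a$-th coordinate the vector $\xi_a(\mu_a)$. Put it in $I$ if the $a$-th coordinate of the even end is divisible by 4, and in $J$ otherwise. Thus each edge has a configuration with $|I|=|J|=n$.

To a path $(\lambda,\mu,\nu)$ attach the part of the configuration of the edge $\lambda\mu$ which comes from the coordinates with $\lambda_a=\nu_a$. This is unchanged when the path is reversed. As $\mu$ varies, these configurations run through one orbit of $e^+$ if $\lambda$ is even, and one orbit of $e^-$ if $\lambda$ is odd. So $B^\pm$ defines an operator $\mathbf B$ on the span of the two-step paths from $\lambda$ to $\nu$.

Let $\cV$ be the category of $\cH\times\cH$-graded vector spaces whose rows and columns are finite dimensional, with
$$
(M\otimes M')_{\lambda\nu}=\bigoplus_\mu M_{\lambda\mu}\otimes M'_{\mu\nu}.
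$$
A linear monoidal functor $\cC\to\cV$ is a semisimple module category over $\cC$ whose simple objects are the heights (see \cite{EO}). Let $\mathbf S\in\cV$ be the span of the directed edges of $\cH$.

\begin{thm}\label{main}
There is a linear monoidal functor $F:\cC\to\cV$ with $F(S)=\mathbf S$ and $F(B)=\mathbf B$.
\end{thm}

\begin{proof}
Consider the paths $(\lambda,\mu,\lambda',\mu')$ with fixed ends and $\lambda$ even. A coordinate with $|\lambda_a-\mu'_a|=3$ is the same in all of them and enters no configuration. For each remaining coordinate put $\xi_a(\mu'_a)$ in $X$ if $4$ divides $\lambda_a$, and in $Y$ otherwise. Give it the value 1 if $\mu_a\ne\mu'_a$, the value 3 if $\lambda'_a\ne\lambda_a$, and the value 2 otherwise. The condition that $\lambda'$ be a height is $|X_1|+|X_2|=|Y_1|+|Y_2|$. So the paths are the states of the sector $(X,Y)$, and $\mathbf B\otimes1$ and $1\otimes\mathbf B$ are $B_1$ and $B_2$. Paths starting at an odd height are treated by reversal.

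By Theorem \ref{serre}, Proposition \ref{eig} and Lemma \ref{factor} we obtain homomorphisms $\rho:\cA_m\to\End(\mathbf S^{\otimes m})$. Checking on generators shows that $\rho(f\otimes f')=\rho(f)\otimes\rho(f')$.

Choose morphisms $\cup:1\to S\otimes S$ and $\cap:S\otimes S\to1$ satisfying the two zigzag identities. Then $d=\cap\circ\cup$ is nonzero, and $E=\cup\circ\cap$ is a polynomial in $B$ which vanishes at $b_0,\dots,b_{n-1}$. By Proposition \ref{eig} and Corollary \ref{rankone}, $\rho(E)$ is supported on closed paths, and its entry at $(\lambda,\mu,\lambda),(\lambda,\mu',\lambda)$ is
$$
\gamma_\pm N^\pm(\lambda\mu)/N^\mp(\lambda\mu').
$$
Here the upper sign is for even $\lambda$, and $N^\pm$ is evaluated on the configuration of the edge. We have $\gamma_+\ne0$ because $b_n$ is an eigenvalue of $B^+$. The relation $(E\otimes1)(1\otimes E)(E\otimes1)=E\otimes1$ then gives $\gamma_+\gamma_-=1$. Define $u:1\to\mathbf S^{\otimes2}$ and $\bar u:\mathbf S^{\otimes2}\to1$ by their coefficients at $(\lambda,\mu,\lambda)$:
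$$
u=\gamma_+N^+,\ \ \bar u=1/N^-\quad(\lambda\text{ even}),\qquad
u=N^-,\ \ \bar u=\gamma_-/N^+\quad(\lambda\text{ odd}).
$$
Then $u\bar u=\rho(E)$, and hence $\bar uu=d$. The zigzag identities hold because the coefficient of $u$ at $(\lambda,\mu,\lambda)$ is inverse to that of $\bar u$ at $(\mu,\lambda,\mu)$.

It remains to extend $\rho$ to a morphism $f:S^{\otimes m}\to S^{\otimes m'}$, where $m\equiv m'\pmod2$. Take $M\ge m,m'$ of the same parity. Let $\iota_m:S^{\otimes m}\to S^{\otimes M}$ adjoin copies of $\cup$ on the right, and let $\pi_m$ remove them with copies of $\cap/d$. Define $\iota'_m,\pi'_m$ in $\cV$ in the same way from $u$ and $\bar u/d$. Put
$$
F(f)=\pi'_{m'}\,\rho(\iota_{m'}f\pi_m)\,\iota'_m .
$$
This is independent of $M$. It is functorial because $\rho(\iota_m\pi_m)=\iota'_m\pi'_m$. It agrees with $\rho$ on endomorphisms, sends $\cup,\cap$ to $u,\bar u$, and satisfies $F(1\otimes f)=1\otimes F(f)$.

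Every morphism is a composite of endomorphisms and of maps $1\otimes\cup$ and $1\otimes\cap$. So the identity $F(f\otimes1)=F(f)\otimes1$ need only be checked for $\cup$ and $\cap$. Since $\cup\otimes1=(E\otimes1)(1\otimes\cup)$, we have
$$
F(\cup\otimes1)=(u\bar u\otimes1)(1\otimes u)=u\otimes1,
$$
and similarly for $\cap$. Thus $F$ is monoidal on the tensor powers of $S$. Every simple object of $\cC$ is a summand of such a power, so $F$ extends to $\cC$.
\end{proof}

\begin{cor}\label{dybe}
For every $W\in\cC$, the image under $F$ of the braiding on $W\otimes W$ is an invertible solution of the DYBE in face form, that is, of
$$
\check R_{12}\check R_{23}\check R_{12}=\check R_{23}\check R_{12}\check R_{23}
$$
on the space $F(W)^{\otimes3}$ of three-step paths. \qed
\end{cor}

For $W=S$ the braiding acts on $\Lambda^{n-j}$ by $(-q)^{-j(j+1)/2}$, up to a common scalar. The solution is therefore
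\begin{equation}\label{R}
\check R=\sum_{j=0}^n(-q)^{-j(j+1)/2}\prod_{\substack{0\le k\le n\\k\ne j}}\frac{\mathbf B-b_k}{b_j-b_k}.
\end{equation}
For $W=V$ we obtain representations of the Birman-Murakami-Wenzl algebras. Jimbo's trigonometric matrix $\check R(z)$ \cite{J} is an endomorphism of $V\otimes V$ in $\cC$, so $F$ also yields a face model satisfying the Yang-Baxter equation with spectral parameter.

\subsection{Passage to the boundary}\label{bdry}

Adding 4 to a coordinate of a height changes the corresponding vector by $(s_0s_1)^{\pm1}$. The matrix $-s_0s_1$ has eigenvalues $q^{\pm1}$, so on the projective line this is a multiplicative shift. Now fix $h\ne0$ and take $c_0=h$ and $c_1=(4-\delta^2)/h$. At $v=1$ the matrix $-s_0s_1$ is unipotent and different from the identity, and the shift becomes additive. The same change of shift carries the Cremmer-Gervais operator to the Jordanian one in \cite{EH}.

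\begin{prop}
For generic $\xi_a$ the operator \eqref{R} is regular at $v=1$. Its value there satisfies the DYBE and $\check R^2=1$.
\end{prop}

\begin{proof}
The entries of $\mathbf B$ are regular at $v=1$, where the $b_j=(-1)^j(2j+1)$ are still distinct. The braid relation holds by continuity. By Proposition \ref{eig}, $\check R$ is diagonalizable with eigenvalues $\pm1$.
\end{proof}

\section{Comparison with the known solutions}

\subsection{Valencies and parameters}

The \emph{valency} of $W\in\cC$ at a height $\lambda$ is $\sum_\nu\dim F(W)_{\lambda\nu}$.

\begin{thm}\label{poinc}
At every even height, the valency of $\Lambda^k$ is the coefficient of $t^k$ in
$$
P(t)=\sum_{m=0}^n\binom nm^2(4t)^{n-m}(1+t)^{2m+1}.
$$
In particular $V$ has valency $4n^2+2n+1$. The zeros of $P$ are real and simple.
\end{thm}

\begin{proof}
Let $\lambda$ be even. A height $\nu$ two steps away is obtained by choosing $n-m$ coordinates in each of the two classes modulo 4 and changing each by $\pm2$. There are $\binom nm^24^{n-m}$ choices. The paths from $\lambda$ to $\nu$ form an orbit of $e^+$ with $|I|=|J|=m$. For $k\le n$, the space $F(\Lambda^k)_{\lambda\nu}$ is the $b_{n-k}$-eigenspace of $B^+$. By Proposition \ref{eig} its dimension is $\binom{2m+1}{m-n+k}$, the coefficient of $t^k$ in $t^{n-m}(1+t)^{2m+1}$. The case $k>n$ follows from $\Lambda^k\cong\Lambda^{2n+1-k}$.

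We have $P(t)=(1+t)(4t)^nQ\bigl((1+t)^2/4t\bigr)$, where
$$
Q(z)=\sum_m\binom nm^2z^m=(1-z)^nL_n\Bigl(\frac{1+z}{1-z}\Bigr)
$$
and $L_n$ is the Legendre polynomial. Since $L_n$ has $n$ simple zeros in $(-1,1)$, $Q$ has $n$ simple negative zeros. For each of them the equation $(1+t)^2=4zt$ has two distinct real solutions, neither equal to $-1$.
\end{proof}

None of the $2n$ dynamical variables can be removed by a gauge transformation, that is, by rescaling the edges of $\cH$. Indeed, such a transformation preserves the diagonal entries \eqref{diag}. Replacing $x$ by $s_0x$ multiplies that entry by $(c_0-z)/z$, where $z=\alpha_1(x)/\alpha_0(x)$. As $c_0\ne0$, the diagonal entries determine the image of every $\xi_a$ in the projective line.

\subsection{Levi subalgebras}

A functor $\cC\to\cV$ is \emph{induced} from a Levi subalgebra $\mathfrak l$ if it is isomorphic to the composite of restriction to $U_q(\mathfrak l)$ with a linear monoidal functor $F'$ into $\cV$.

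\begin{thm}\label{levi}
The functor $F$ is not induced from any proper Levi subalgebra.
\end{thm}

\begin{proof}
Suppose that it is. We may enlarge $\mathfrak l$ to $\mathfrak{gl}(k)\oplus\so(2n-2k+1)$ with $1\le k\le n$. Then $V$ restricts to $W\oplus W^*\oplus V'$, where $\dim W=k$. Write $\Lambda_t(M)=\sum_i[\Lambda^iM]t^i$. In the Grothendieck ring of $U_q(\mathfrak l)$,
\begin{equation}\label{split}
\Lambda_t(V)=\Lambda_t(W)\Lambda_t(W^*)\Lambda_t(V').
\end{equation}

To each summand $M$ of a tensor power of $V$ attach the matrix $\bigl(\dim F'(M)_{\lambda\nu}\bigr)$, indexed by the even heights. It has bounded row and column sums, so it is a bounded operator on $\ell^2$. These matrices commute, because the Grothendieck ring is commutative. Duals go to transposes. Hence the matrices generate a commutative unital $C^*$-algebra $\mathcal Z$.

The matrix of $\Lambda^i$ has finite range and, by Theorem \ref{poinc}, constant row sums. The normalized indicator functions of the even heights in large cubes are therefore approximate eigenvectors for all the $\Lambda^i$ simultaneously. So the valencies define a character of the $C^*$-subalgebra which they generate. Extend it to a character $\chi$ of $\mathcal Z$.

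Put $P_W(t)=\chi(\Lambda_t(W))$. Since $\Lambda^kW$ is invertible, its matrix is a permutation matrix, and $P_W$ has degree $k\ge1$. The polynomial $\chi(\Lambda_t(W^*))$ is the complex conjugate $\overline{P_W}$. By \eqref{split}, $P_W\overline{P_W}$ divides $P$. The zeros of $P$ are real, so every zero of $P_W$ is a multiple zero of $P$. This contradicts Theorem \ref{poinc}.
\end{proof}

\end{document}
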